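\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bfseries\boldmath A short proof of the interior estimates for stable solutions\\
to $p$-Laplacian type equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Luo's interior estimates for stable regular solutions of
\[
-\dv\bigl((A(x)\nabla u\cdot\nabla u)^{p/2-1}A(x)\nabla u\bigr)=f(u)
\qquad\text{in }B_1\subset\R^n,
\]
with $p>1$, $f\ge0$, and locally Lipschitz coefficients. The full gradient is compared with the radial derivative by testing the equation with a truncation of $u$ times a radial cutoff. Energy decay then follows by absorption in a slightly supercritical weighted inequality. The proof needs no compactness argument, auxiliary boundary value problem, or iteration over scales, and it treats all $p>1$ at once. It gives the H\"older estimate for $n<p+4p/(p-1)$ if $p\ge2$, and for $n\le5p$ if $1<p<2$. This is Luo's range with the endpoint $n=5p$ added.
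\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Fix $p>1$ and $n\ge1$. This paper concerns the equation
\begin{equation}\label{pde}
-\dv\mathcal A(x,\nabla u)=f(u)\quad\text{in }B_1\subset\R^n,
\qquad
\mathcal A(x,z)=(A(x)z\cdot z)^{p/2-1}A(x)z,
\end{equation}
where $\mathcal A(x,0)=0$. Throughout, $f\in C^1(\R)$, and $A$ is a locally Lipschitz field of symmetric matrices with $\lambda I\le A\le\Lambda I$ for some $0<\lambda\le\Lambda$. We put $|DA|=\sup_{|e|=1}\|\partial_eA\|_{\rm op}$. The model cases are the $p$-Laplace equation ($A\equiv I$) and the semilinear equation in divergence form ($p=2$).

\subsection{Setting, stability, and earlier results}

A \textbf{regular solution} of \eqref{pde} is a function $u\in W^{1,p}(B_1)$ with $f(u)\in L^\infty(B_1)$ and
\begin{equation}\label{weak}
\int_{B_1}\mathcal A(x,\nabla u)\cdot\nabla\xi\,dx=\int_{B_1}f(u)\,\xi\,dx
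\qquad\text{for all }\xi\in C_c^1(B_1).
\end{equation}
We rely on one classical fact from degenerate elliptic theory: a $W^{1,p}$ weak solution of $-\dv\mathcal A(x,\nabla u)=g$ with $g\in L^\infty$ is locally bounded \cite{serrin} and has a $C^1$ representative \cite{dibenedetto,lieberman,tolksdorf}. Thus $u\in C^1(B_1)$. This fact is used only qualitatively, as it is in \cite{cms,luo}.

On the open set $\Omega=\{x\in B_1:\nabla u(x)\ne0\}$, the linearized operator has the symmetric coefficient matrix
\[
Q=D_z\mathcal A(x,\nabla u)
=(A\nabla u\cdot\nabla u)^{p/2-1}
\Bigl(A+(p-2)\frac{A\nabla u\otimes A\nabla u}{A\nabla u\cdot\nabla u}\Bigr).
\]
We say that $u$ is \textbf{stable} if
\begin{equation}\label{stab}
\int_\Omega f'(u)\,\xi^2\,dx\le\int_\Omega Q\nabla\xi\cdot\nabla\xi\,dx
\qquad\text{for all }\xi\in C_c^1(\Omega).
\end{equation}
In \cite{cms,luo} this inequality is imposed on a weighted Sobolev space that contains $C_c^1(\Omega)$. Our results therefore cover every stable regular solution in the sense of those papers.

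For $-\Delta u=f(u)$ with $f\ge0$, Cabr\'e, Figalli, Ros-Oton, and Serra \cite{cfrs} bounded an interior H\"older norm of a stable solution by its $L^1$ norm, in the optimal range $n\le9$. Cabr\'e, Miraglio, and Sanch\'on \cite{cms} extended this to the $p$-Laplacian, and Erneta \cite{erneta} to linear operators with variable coefficients. Equation \eqref{pde} was treated recently by Luo.

\medskip
\noindent\textbf{Theorem (Luo \cite[Theorem~1.1]{luo}).}
{\itshape Let $u$ be a stable regular solution of \eqref{pde} with $f\ge0$. For some $\gamma_0>0$,
\[
\|\nabla u\|_{L^{p+\gamma_0}(B_{1/2})}\le C\|u\|_{L^1(B_1)}.
\]
Suppose also that $p\ge2$ and $n<p+4p/(p-1)$, or that $1<p<2$ and $n<5p$. Then, for some $\alpha\in(0,1)$ and all $y\in B_{1/8}$, $0<\rho\le1/16$,
\[
\int_{B_\rho(y)}|\nabla u|^p\,dx\le C\rho^{n-p+p\alpha}\|u\|_{L^1(B_1)}^p,
\qquad
\|u\|_{C^\alpha(B_{1/16})}\le C\|u\|_{L^1(B_1)}.
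\]
The exponents depend only on $n,p,\lambda,\Lambda$, and $C$ depends also on $\|DA\|_{L^\infty(B_{3/4})}$.}

\medskip
The central difficulty is that the scale-invariant estimate coming from stability controls only the radial derivative. In \cite{cfrs,cms,luo} the full gradient is recovered by contradiction and compactness, under a doubling hypothesis. For \eqref{pde} this requires strong convergence of gradients, and then the Dirichlet problem, the weak Harnack inequality, and the strong minimum principle for a limiting operator.

Quantitative proofs are known when $p=2$. Cabr\'e \cite{cabre-radial,cabre-full} proved a radial Poincar\'e inequality for superharmonic functions, by harmonic replacement and duality with a Neumann problem, and Erneta \cite{erneta} follows this linear method. For the Laplacian, Huang, Zhou, and Zou \cite{hzz} gave a short alternative proof of Cabr\'e's inequality. They also obtained H\"older estimates for sign-changing $f$, which we do not consider.

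\subsection{Main results}

We prove Luo's theorem in the following slightly stronger form.

\begin{theorem}[Interior estimates]\label{main}
Let $p>1$, let $u$ be a stable regular solution of \eqref{pde} with $f\ge0$, and put $L=\|DA\|_{L^\infty(B_{3/4})}$. For every $n\ge1$,
\begin{equation}\label{main-energy}
\Bigl(\int_{B_{1/2}}(A\nabla u\cdot\nabla u)^{p/2}\,dx\Bigr)^{1/p}
+\|\nabla u\|_{L^{p+p/n}(B_{1/2})}\le C\|u\|_{L^1(B_1)}.
\end{equation}
Assume moreover that
\begin{equation}\label{dim}
n<p+\frac{4p}{p-1}\qquad\text{and}\qquad n\le5p.
\end{equation}
Then there is $\alpha=\alpha(n,p,\lambda,\Lambda)\in(0,1)$ such that
\begin{equation}\label{main-morrey}
\int_{B_\rho(y)}|\nabla u|^p\,dx\le C\rho^{n-p+p\alpha}\|u\|_{L^1(B_1)}^p
\qquad\text{for }y\in B_{1/4},\ 0<\rho\le\tfrac14,
\end{equation}
and
\begin{equation}\label{main-holder}
\|u\|_{C^\alpha(B_{1/8})}\le C\|u\|_{L^1(B_1)}.
\end{equation}
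In all three estimates, $C=C(n,p,\lambda,\Lambda,L)$.
\end{theorem}

For $p\ge2$ the first condition in \eqref{dim} implies the second, and for $p<2$ the second implies the first. So \eqref{dim} is the range of \cite{cms,luo} together with the endpoint $n=5p$ for $p<2$. We do not address the remaining dimensions $5p<n<p+4p/(p-1)$, which are posed as an open problem in \cite{cms}.

Along the way we prove a second-order estimate, valid in all dimensions.

\begin{theorem}[Hessian estimates]\label{hessian}
Let $u$ be a stable regular solution of \eqref{pde} with $f\ge0$. Suppose that $B_{2\rho}(y)\subset B_1$ and that $|DA|\le L$ a.e.\ in $B_{2\rho}(y)$. Then, for $p/2\le s\le p$,
\begin{equation}\label{hess}
\rho^{1-n}\int_{B_\rho(y)\cap\Omega}|\nabla u|^{s-1}|D^2u|\,dx
\le C\Bigl(\rho^{-n}\int_{B_{2\rho}(y)}|\nabla u|^p\,dx\Bigr)^{s/p},
\end{equation}
where $C=C(n,p,\lambda,\Lambda,L)$.
\end{theorem}

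The choices $s=\max\{1,p-1\}$ and $s=p$ give the estimates of \cite[Theorem~1.2]{luo}. Only $s=p$ is needed for Theorem~\ref{main}.

\subsection{Main ideas of the proof}

We keep the two known stability tests. One is $(x\cdot\nabla u)\eta$, from \cite{cfrs,cms}. The other is $|\nabla u|\eta$, due to Sternberg and Zumbrun \cite{sz} and, for quasilinear equations, to Farina, Sciunzi, and Valdinoci \cite{fsv}. Our proof of Theorem~\ref{hessian} is a condensed form of Luo's. The use of such a bound to control the errors containing $DA$ goes back to Erneta \cite{erneta}. The simplification comes from the following four points.

\smallskip
\emph{1. One test function replaces the compactness argument.}
Let $U$ be the truncation of $u$ at the levels $\pm h$, and let $\phi\ge0$ be a radial cutoff. Since $f\ge0$, testing the equation with $(h-U)\phi$ gives
\[
\int_{\{|u|<h\}}\phi\,\mathcal A(x,\nabla u)\cdot\nabla u\,dx
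\le2h\int|\mathcal A(x,\nabla u)\cdot\nabla\phi|\,dx.
\]
This is a standard truncation estimate, familiar from equations with measure data \cite{bg}. What matters here is that its right side contains only the radial component of the flux. For large $h$, the energy on $\{|u|\ge h\}$ is small by higher integrability. Hence the full energy is bounded by a radial energy, up to an arbitrarily small multiple of the full energy on a larger ball.

\smallskip
\emph{2. Absorption replaces the iteration.}
We use stability with the weight $|x|^{-a}$, where $a=n-p+\varepsilon$ is slightly above the scale-invariant exponent. This bounds the weighted radial energy by $C\varepsilon X+CE$, where $X=\int|x|^{-a}|\nabla u|^p$ and $E=\int|\nabla u|^p$. Integrating the comparison from point~1 over all radii bounds $X$ by the weighted radial energy and $E$. Thus $X\le C\varepsilon X+CE$, which gives the decay for small $\varepsilon$. The subcritical estimate, the doubling alternative, and the two-sequence recurrence of \cite{luo} are not needed. Supercritical weights were used for radial solutions by Cabr\'e and Capella \cite{cc}, and a small change of radial weight supplies the decay exponent in Xiao's work on fractional equations \cite{xiao}. Other averages over scales appear in \cite{cabre-radial,hzz}.

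\smallskip
\emph{3. The Sobolev inequality replaces the coarea argument.}
Estimate \eqref{hess} with $s=p$ bounds $|\nabla u|^p$ in $W^{1,1}$, so higher integrability is immediate. (For the Laplacian, explicit exponents, including $2n/(n-1)$, are obtained in \cite{hzz}.) To pass to $\|u\|_{L^1}$ we use the truncation $U$ again, now with small $h$. This is an integrated form of the level-set bound of \cite{cfrs}, and it takes the place of the interpolation inequalities in \cite{cms,luo}.

\smallskip
\emph{4. Difference quotients are needed only where $\nabla u\ne0$.}
There the equation is locally uniformly elliptic. The critical set is handled by truncating the test functions near zero, in the manner of Damascelli and Sciunzi \cite{ds}, with the same argument for every $p>1$.

\subsection{Organization of the paper}

The weighted consequence of stability is derived in Section~\ref{sec:weighted}. Section~\ref{sec:hessian} contains the Hessian and higher integrability bounds, and Section~\ref{sec:compare} the two truncation estimates. Theorem~\ref{main} is proved in Section~\ref{sec:interior}. Appendix~\ref{app} justifies the computations near the critical set. Besides the $C^1$ regularity quoted above, we use only textbook facts about Sobolev functions \cite[Chapter~7]{gt}.

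\section{A weighted energy estimate}\label{sec:weighted}

From now on $u$ is a stable regular solution of \eqref{pde}. We write $u_k=\partial_ku$ and
\[
r=|x|,\qquad v=|\nabla u|,\qquad W=\mathcal A(x,\nabla u).
\]
In $\Omega$ we also set
\[
\nu=\frac{\nabla u}{v},\qquad
\omega=A\nu\cdot\frac xr,\qquad
R_k=(\partial_{x_k}\mathcal A)(x,\nabla u).
\]
Thus $|\omega|\le\Lambda$, and $v\omega$ is the radial derivative of $u$ when $A=I$. Integrals with no domain shown are over $B_1$. Integrands defined only in $\Omega$ are extended by zero. Directly from the definitions, with $C=C(n,p,\lambda,\Lambda)$,
\begin{equation}\label{structure}
\begin{gathered}
C^{-1}v^{p-2}I\le Q\le Cv^{p-2}I,\qquad Q\nabla u=(p-1)W,\\
|R_k|\le C|DA|\,v^{p-1},\qquad |W\cdot x/r|\le Cv^{p-1}|\omega|.
\end{gathered}
\end{equation}
The bounds on $Q$ use $p>1$ and the Cauchy--Schwarz inequality for the form $A$.

We shall often change variables. Let $\rho,\mu>0$ and $b\in\R$, and let $S$ be a symmetric positive definite matrix with $y+\rho SB_1\subset B_1$. Put
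\begin{equation}\label{scaling}
\begin{gathered}
\tilde u(z)=\frac{u(y+\rho Sz)-b}{\mu},\qquad
\tilde A(z)=S^{-1}A(y+\rho Sz)S^{-1},\\
\tilde f(t)=\rho^p\mu^{1-p}f(\mu t+b).
\end{gathered}
\end{equation}
Then $\tilde W=(\rho/\mu)^{p-1}S^{-1}W$ and $\tilde Q=(\rho/\mu)^{p-2}S^{-1}QS^{-1}$. Hence $\tilde u$ is a stable regular solution in $B_1$ for the data $\tilde A,\tilde f$. If $S=I$, the ellipticity constants are unchanged and $|D\tilde A|=\rho|DA|\le|DA|$.

\begin{theorem}\label{weighted}
Assume $n>p$ and \eqref{dim}. Let $0<\varepsilon\le1$ and $a=n-p+\varepsilon$, and suppose that
\begin{equation}\label{normalized}
A(0)=I,\qquad |DA|\le\varepsilon\quad\text{a.e.\ in }B_1.
\end{equation}
Then
\begin{equation}\label{radial}
\int r^{-a}v^p\omega^4
\le C\varepsilon\int r^{-a}v^p
+C\varepsilon\int_{B_{1/2}}r^{1-a}v^{p-1}|D^2u|+C\int v^p,
\end{equation}
where $C=C(n,p,\lambda,\Lambda)$ does not depend on $\varepsilon$.
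\end{theorem}

Note that $\int r^{-a}v^p<\infty$, because $0<a<n$, $v\in L^p(B_1)$, and $v$ is bounded near the origin. The next lemma, proved in Appendix~\ref{app}, lets us compute without regard to the critical set. It holds for every stable regular solution.

\begin{lemma}\label{calculus}
We have $u\in W^{2,2}_{\rm loc}(\Omega)$ and $W\in W^{1,2}_{\rm loc}(\Omega)$, with
\begin{equation}\label{pointwise}
\partial_kW=Q\nabla u_k+R_k,\qquad \dv W=-f(u)\qquad\text{a.e.\ in }\Omega.
\end{equation}
Moreover:
\begin{enumerate}
\item[\rm(a)] $v^{p-2}|D^2u|^2\in L^1_{\rm loc}(B_1)$.
\item[\rm(b)] For $s\ge p/2$, we have $v^{s-1}|D^2u|\in L^1_{\rm loc}(B_1)$, and $v^s$ and $v^s\nu$ belong to $W^{1,1}_{\rm loc}(B_1)$. Their derivatives are given by the chain rule in $\Omega$ and vanish a.e.\ outside $\Omega$.
\item[\rm(c)] Let $\xi$ be a finite sum of functions of the form $\phi v$ or $\phi u_j$, with $\phi$ Lipschitz and compactly supported in $B_1$. Then $\xi$ satisfies the inequality in \eqref{stab}, and
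\begin{equation}\label{linearized}
\int_\Omega W\cdot\nabla\xi=\int_\Omega f(u)\,\xi,
\qquad
\int_\Omega\partial_kW\cdot\nabla\xi=\int_\Omega f'(u)\,u_k\,\xi.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Let $c=x\cdot\nabla u$, and let $\eta$ be Lipschitz with compact support in $B_1$.

\medskip\noindent\textbf{Step 1. The stability test.}
Put $\xi=c\eta^2$. Use the second identity in \eqref{linearized} with the test function $x_k\xi$, and sum over $k$. Since $\int\xi\dv W=-\int f(u)\xi=-\int W\cdot\nabla\xi$, we get
\[
\int f'(u)\,c^2\eta^2=\int\Bigl(\sum_kx_k\partial_kW-W\Bigr)\cdot\nabla(c\eta^2).
\]
Now $\nabla c=\nabla u+D^2u\,x$ and $Q\nabla u=(p-1)W$, so \eqref{pointwise} gives
\[
\sum_kx_k\partial_kW-W=Q\nabla c-Y,\qquad Y:=pW-\sum_kx_kR_k.
\]
On the other hand, stability tested with $c\eta$ reads
\[
\int f'(u)\,c^2\eta^2\le\int Q\nabla c\cdot\nabla(c\eta^2)+\int c^2\,Q\nabla\eta\cdot\nabla\eta.
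\]
Comparing the two, we obtain
\begin{equation}\label{Y}
-\int Y\cdot\nabla(c\eta^2)-\int c^2\,Q\nabla\eta\cdot\nabla\eta\le0.
\end{equation}

\medskip\noindent\textbf{Step 2. Freezing the coefficients.}
The quantities $v^{1-p}W$ and $v^{2-p}Q$ are smooth functions of $(A,\nu)$. By \eqref{normalized} and \eqref{structure}, it follows that
\[
Y=v^{p-1}\bigl(p\nu+O(\varepsilon)\bigr),\qquad
Q=v^{p-2}\bigl(I+(p-2)\nu\otimes\nu+O(\varepsilon)\bigr),
\]
where $|O(\varepsilon)|\le C\varepsilon$. For the leading part of $Y$ we use
$pv^{p-1}\nu\cdot\nabla c=pv^p+x\cdot\nabla(v^p)$ and integrate by parts, as Lemma~\ref{calculus}(b) allows:
\[
-\int pv^{p-1}\nu\cdot\nabla(c\eta^2)
=\int v^p\Bigl((n-p)\eta^2+\bigl(x-p(x\cdot\nu)\nu\bigr)\cdot\nabla(\eta^2)\Bigr).
\]
For the errors we use $|c|\le rv$ and $|\nabla c|\le v+r|D^2u|$. Then \eqref{Y} becomes
\begin{equation}\label{K}
\int v^pK_\eta\le C\varepsilon\int v^p\bigl(\eta^2+r^2|\nabla\eta|^2\bigr)
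+C\varepsilon\int r\,v^{p-1}|D^2u|\,\eta^2,
\end{equation}
where
\[
K_\eta=(n-p)\eta^2+\bigl(x-p(x\cdot\nu)\nu\bigr)\cdot\nabla(\eta^2)
-(x\cdot\nu)^2\bigl(|\nabla\eta|^2+(p-2)(\nu\cdot\nabla\eta)^2\bigr).
\]

\medskip\noindent\textbf{Step 3. The weight.}
Fix $\zeta\in C_c^\infty(B_{1/2})$ with $\zeta=1$ on $B_{1/4}$. For $0<\sigma<1/4$, take $\eta=\max\{r,\sigma\}^{-a/2}\zeta$. Uniformly in $\sigma$ and $\varepsilon$,
\begin{equation}\label{dominate}
|K_\eta|+\eta^2+r^2|\nabla\eta|^2\le Cr^{-a}.
\end{equation}
Put $t=(\nu\cdot x/r)^2\in[0,1]$. For $\sigma<r<1/4$ we have
\begin{align*}
r^aK_\eta&=n-p-a+pat-\frac{a^2}{4}\,t\bigl(1+(p-2)t\bigr)\\
&=\frac{n-p}{4}\Bigl[(5p-n)\,t(1-t)+\bigl(4p-(p-1)(n-p)\bigr)t^2\Bigr]+O(\varepsilon).
\end{align*}
By \eqref{dim}, the coefficient of $t(1-t)$ is nonnegative and that of $t^2$ is positive. Also $t^2=\omega^4+O(\varepsilon)$. Hence, for some $\kappa=\kappa(n,p)>0$,
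\[
K_\eta\ge r^{-a}(\kappa\,\omega^4-C\varepsilon)\qquad\text{for }\sigma<r<1/4.
\]
Insert this in \eqref{K} and let $\sigma\downarrow0$. By \eqref{dominate}, the integral of $v^pK_\eta$ over $B_\sigma$ tends to zero. Over $B_1\setminus B_{1/4}$, the integrals of $v^p|K_\eta|$ and $r^{-a}v^p\omega^4$ are at most $C\int v^p$. This proves \eqref{radial}.
\end{proof}

\section{Hessian estimates and higher integrability}\label{sec:hessian}

In this section and the next, $f\ge0$ and $C=C(n,p,\lambda,\Lambda,L)$. Stability controls every second derivative except the one normal to the level sets. The sign of $f$ controls that one.

\begin{proof}[Proof of Theorem~\ref{hessian}]
There is nothing to prove if $v\equiv0$ in $B_{2\rho}(y)$. Otherwise, by \eqref{scaling}, we may assume that $B_{2\rho}(y)=B_1$ and $\int v^p=1$. In $\Omega$ write
\[
D^2u=M+N\,\nu\otimes\nu,\qquad N=D^2u\,\nu\cdot\nu.
\]
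Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Using Frobenius norms, set
\[
J=\int v^{p-2}|M|^2\eta^2,\qquad H_s=\int v^{s-1}|D^2u|\,\eta^2.
\]
Both are finite by Lemma~\ref{calculus}.

\medskip\noindent\textbf{Step 1. The tangential part.}
Test the second identity in \eqref{linearized} with $u_k\eta^2$ and sum over $k$. Compare the result with stability tested with $v\eta$. Since $\sum_ku_k\nabla u_k=v\nabla v$, the terms $f'(u)v^2\eta^2$ and $2v\eta\,Q\nabla v\cdot\nabla\eta$ cancel. What remains is
\begin{align*}
\int\Bigl(\sum_kQ\nabla u_k\cdot\nabla u_k-Q\nabla v\cdot\nabla v\Bigr)\eta^2
&\le\int v^2\,Q\nabla\eta\cdot\nabla\eta-\sum_k\int R_k\cdot\nabla(u_k\eta^2)\\
&\le C(1+H_p).
\end{align*}
At a given point choose an orthonormal basis with $e_n=\nu$. The sum on the left is $\tr(D^2u\,Q\,D^2u)$, and $\nabla v=D^2u\,e_n$. So the expression in parentheses equals
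\[
\sum_{j<n}Q(D^2u\,e_j)\cdot(D^2u\,e_j)\ge C^{-1}v^{p-2}\sum_{j<n}|D^2u\,e_j|^2
\ge(2C)^{-1}v^{p-2}|M|^2,
\]
where the last step uses the symmetry of $D^2u$. Therefore
\begin{equation}\label{J}
J\le C(1+H_p).
\end{equation}

\medskip\noindent\textbf{Step 2. The normal part.}
Since $\dv W\le0$, \eqref{pointwise} and \eqref{structure} give
\[
(Q\nu\cdot\nu)N+\tr(QM)=\tr(Q\,D^2u)\le Cv^{p-1}.
\]
Hence $N_+\le C(|M|+v)$, and
\[
|D^2u|\le|M|+2N_+-N\le C(|M|+v)-N.
\]
As $\dv(v^s\nu)=v^{s-1}(sN+\tr M)$, it follows that
\[
v^{s-1}|D^2u|\le Cv^{s-1}|M|+Cv^s-\frac1s\dv(v^s\nu).
\]
Multiply by $\eta^2$, integrate, and integrate the last term by parts. Both $s$ and $2s-p$ lie in $[0,p]$, so H\"older's inequality yields
\begin{equation}\label{H}
H_s\le CJ^{1/2}\Bigl(\int_\Omega v^{2s-p}\Bigr)^{1/2}+C\int v^s\le C(J^{1/2}+1).
\end{equation}
By \eqref{J} and \eqref{H} with $s=p$, we have $J\le C(1+J^{1/2})$, and so $J\le C$. Then \eqref{H} gives $H_s\le C$, which proves \eqref{hess}.
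\end{proof}

\begin{corollary}\label{higher}
Let $q=p+p/n$. In the setting of Theorem~\ref{hessian},
\[
\Bigl(\rho^{-n}\int_{B_\rho(y)}v^q\Bigr)^{1/q}\le C\Bigl(\rho^{-n}\int_{B_{2\rho}(y)}v^p\Bigr)^{1/p}.
\]
\end{corollary}

\begin{proof}
Normalize as above. Since $|\nabla(v^p)|\le pv^{p-1}|D^2u|$, Theorem~\ref{hessian} gives $\|v^p\|_{W^{1,1}(B_{1/2})}\le C$. Now apply the Sobolev embedding $W^{1,1}(B_{1/2})\subset L^{1+1/n}(B_{1/2})$.
\end{proof}

\section{Control of the full gradient by the radial derivative}\label{sec:compare}

Both estimates below come from splitting the energy at a level $|u|=h$. The first uses a large $h$ and the second a small one.

\begin{lemma}\label{compare}
Let $f\ge0$, let $B_{4\rho}(y)\subset B_1$, and suppose that $|DA|\le L$ a.e.\ in $B_{4\rho}(y)$. For each $\delta>0$ there is $C_\delta=C_\delta(n,p,\lambda,\Lambda,L)$ such that the following hold. If $y=0$, then
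\begin{equation}\label{by-radial}
\int_{B_\rho}v^p\le\delta\int_{B_{4\rho}}v^p+C_\delta\int_{B_{4\rho}}v^p\omega^4.
\end{equation}
For any $y$, with $m=p+n(p-1)$,
\begin{equation}\label{by-L1}
\int_{B_\rho(y)}v^p\le\delta\int_{B_{4\rho}(y)}v^p+C_\delta\,\rho^{-m}\|u\|_{L^1(B_{4\rho}(y))}^p.
\end{equation}
\end{lemma}

\begin{proof}
As before, \eqref{scaling} reduces both claims to the case $B_{4\rho}(y)=B_1$ and $\int v^p=1$. Fix a radial function $\phi\in C_c^\infty(B_{1/2})$ with $\phi\ge0$ and $\phi=1$ on $B_{1/4}$. For $h>0$ let
\[
U=\max\{-h,\min\{u,h\}\},\qquad\text{so that}\quad \nabla U=\mathbf 1_{\{|u|<h\}}\nabla u\quad\text{a.e.}
\]
By H\"older's inequality, Corollary~\ref{higher}, and Chebyshev's inequality,
\begin{equation}\label{tail}
\int_{B_{1/4}\cap\{|u|\ge h\}}v^p\le C\,\bigl|\{|u|\ge h\}\bigr|^{\frac1{n+1}}
\le C\Bigl(\frac{\|u\|_{L^1(B_1)}}{h}\Bigr)^{\frac1{n+1}}.
\end{equation}

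\medskip\noindent\textbf{Step 1. Proof of \eqref{by-radial}.}
We may subtract from $u$ its mean over $B_1$. Then $\|u\|_{L^1(B_1)}\le C$ by Poincar\'e's inequality. The function $(h-U)\phi$ is nonnegative, Lipschitz, and compactly supported, so it is admissible in \eqref{weak} by density. Since $f\ge0$,
\[
\lambda^{p/2}\int_{B_{1/4}\cap\{|u|<h\}}v^p
\le\int\phi\,W\cdot\nabla U
\le\int(h-U)\,W\cdot\nabla\phi
\le Ch\int v^{p-1}|\omega|.
\]
The last inequality holds by \eqref{structure}, because $\nabla\phi$ is parallel to $x$. Next apply H\"older's inequality twice, using $|\omega|\le\Lambda$ and $\int v^p=1$:
\[
\int v^{p-1}|\omega|\le C\Bigl(\int v^p|\omega|\Bigr)^{\frac{p-1}{p}}
\le C\Bigl(\int v^p\omega^4\Bigr)^{\frac{p-1}{4p}}.
\]
Together with \eqref{tail}, this gives
\[
\int_{B_{1/4}}v^p\le Ch^{-\frac1{n+1}}+Ch\Bigl(\int v^p\omega^4\Bigr)^{\frac{p-1}{4p}}.
\]
Choose $h$ so that the first term on the right equals $\delta/2$. By Young's inequality the second is at most $\delta/2+C_\delta\int v^p\omega^4$.

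\medskip\noindent\textbf{Step 2. Proof of \eqref{by-L1}.}
Here we do not subtract the mean. By Lemma~\ref{calculus}(b) and Theorem~\ref{hessian}, the compactly supported field $\phi v^p\nu$ has $W^{1,1}$ norm at most $C$. Thus
\[
\int_{B_{1/4}\cap\{|u|<h\}}v^{p+1}\le\int\phi v^p\nu\cdot\nabla U=-\int U\dv(\phi v^p\nu)\le Ch.
\]
H\"older's inequality and \eqref{tail} now give
\[
\int_{B_{1/4}}v^p\le Ch^{\frac p{p+1}}+C\Bigl(\frac{\|u\|_{L^1(B_1)}}{h}\Bigr)^{\frac1{n+1}}.
\]
Again choose $h$ so that the first term on the right equals $\delta/2$. By Young's inequality the second is at most $\delta/2+C_\delta\|u\|_{L^1(B_1)}^p$.
\end{proof}

\section{Interior estimates}\label{sec:interior}

\begin{proof}[Proof of Theorem~\ref{main}]
Step~1 proves \eqref{main-energy}, and also \eqref{main-morrey} when $n\le p$. Steps~2 and~3 prove \eqref{main-morrey} when $n>p$. Step~4 deduces \eqref{main-holder}.

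\medskip\noindent\textbf{Step 1. The energy estimate.}
We absorb the first term on the right of \eqref{by-L1} by Simon's covering argument \cite{simon}. Let
\[
\Phi=\sup\Bigl\{\rho^m\int_{B_\rho(y)}v^p\ :\ B_{8\rho}(y)\subset B_{3/4}\Bigr\},
\]
which is finite since $m>0$. If $B_{8\rho}(y)\subset B_{3/4}$, cover $B_{4\rho}(y)$ by $C(n)$ balls $B_{\rho/2}(y_j)$ with $y_j\in B_{4\rho}(y)$. Each of them competes in the supremum, because $B_{4\rho}(y_j)\subset B_{8\rho}(y)$. Hence \eqref{by-L1} gives
\[
\Phi\le2^mC(n)\,\delta\,\Phi+C_\delta\|u\|_{L^1(B_1)}^p.
\]
Taking $\delta$ small, we find $\Phi\le C\|u\|_{L^1(B_1)}^p$. For $y\in B_{1/2}$, this and Corollary~\ref{higher} yield
\[
\|v\|_{L^q(B_{1/64}(y))}\le C\|v\|_{L^p(B_{1/32}(y))}\le C\|u\|_{L^1(B_1)}.
\]
A finite cover of $B_{1/2}$ and H\"older's inequality prove \eqref{main-energy}.

If $n\le p$, then $q>n$. For $B_\rho(y)\subset B_{1/2}$ we have $\int_{B_\rho(y)}v^p\le C\rho^{n-np/q}\|v\|_{L^q(B_{1/2})}^p$, which gives \eqref{main-morrey} with $\alpha=1-n/q$.

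\medskip\noindent\textbf{Step 2. The weighted estimate at a normalized center.}
Assume $n>p$ and \eqref{dim}. We claim that there are $\varepsilon\in(0,1)$ and $C$, depending only on $n,p,\lambda,\Lambda$, such that \eqref{normalized} implies
\begin{equation}\label{center}
\int r^{p-n-\varepsilon}v^p\le C\int v^p.
\end{equation}
Suppose that \eqref{normalized} holds for some $\varepsilon\in(0,1]$, and put
\[
a=n-p+\varepsilon<n,\qquad X=\int r^{-a}v^p<\infty,\qquad E=\int v^p.
\]
We apply Theorem~\ref{hessian} and Lemma~\ref{compare} with $L=1$, so the constants below do not depend on $\varepsilon$. Extend all integrands by zero outside $B_1$. For $g\ge0$ and $\ell>0$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_0^\infty\Bigl(\int_{B_{\ell\rho}}g\Bigr)\,a\rho^{-a-1}\,d\rho=\ell^a\int r^{-a}g.
\end{equation}

Theorem~\ref{hessian}, with $s=p$ and radius $\min\{\rho,1/2\}$, shows that
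\[
\int_{B_\rho\cap B_{1/2}}r\,v^{p-1}|D^2u|\le C\int_{B_{2\rho}}v^p\qquad\text{for all }\rho>0.
\]
By \eqref{fubini}, the Hessian integral in \eqref{radial} is therefore at most $CX$. Thus Theorem~\ref{weighted} gives
\begin{equation}\label{one}
\int r^{-a}v^p\omega^4\le C\varepsilon X+CE.
\end{equation}

For the converse, bound $\int_{B_\rho}v^p$ by \eqref{by-radial} if $\rho\le1/4$, and by $E$ if $\rho>1/4$. Then \eqref{fubini} yields
\[
X\le4^a\Bigl(\delta X+C_\delta\int r^{-a}v^p\omega^4+E\Bigr).
\]
Take $\delta=4^{-n}/2$, absorb the first term, and insert \eqref{one}. We obtain
\[
X\le C_0\,\varepsilon X+C_0E,\qquad C_0=C_0(n,p,\lambda,\Lambda)\ge1.
\]
The choice $\varepsilon=1/(2C_0)$ proves \eqref{center}.

\medskip\noindent\textbf{Step 3. Arbitrary centers and coefficients.}
Let $\varepsilon$ be the number given by Step~2 for the ellipticity constants $\lambda/\Lambda$ and $\Lambda/\lambda$. It does not depend on $L$. For $y\in B_{1/4}$, apply \eqref{scaling} with $\mu=1$, $b=0$,
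\[
S=A(y)^{1/2},\qquad
\rho=\rho_0:=\Lambda^{-1/2}\min\Bigl\{\frac14,\frac{\lambda\varepsilon}{1+L}\Bigr\}.
\]
The ellipsoid $y+\rho_0SB_1$ lies in $B_{1/4}(y)\subset B_{1/2}$, and
\[
\tilde A(0)=I,\qquad
\frac\lambda\Lambda I\le\tilde A\le\frac\Lambda\lambda I,\qquad
|D\tilde A|\le\frac{\rho_0\Lambda^{1/2}L}{\lambda}\le\varepsilon.
\]
So \eqref{center} holds for $\tilde u$. For $x=y+\rho_0Sz$ we have $|x-y|\ge\rho_0\lambda^{1/2}|z|$. In particular, $|x-y|\ge\rho_0\lambda^{1/2}$ outside the ellipsoid. Changing variables inside the ellipsoid and then using \eqref{main-energy}, we get
\[
\int_{B_{1/2}}|x-y|^{p-n-\varepsilon}v^p\,dx\le C\int_{B_{1/2}}v^p\,dx\le C\|u\|_{L^1(B_1)}^p,
\]
with $C=C(n,p,\lambda,\Lambda,L)$. Restricting the integral on the left to $B_\rho(y)$, $0<\rho\le1/4$, gives \eqref{main-morrey} with $\alpha=\varepsilon/p$.

\medskip\noindent\textbf{Step 4. The H\"older norm.}
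By \eqref{main-morrey} and H\"older's inequality, every ball $B_\rho(y)\subset B_{1/4}$ satisfies
\[
\int_{B_\rho(y)}|\nabla u|\le C\rho^{n-1+\alpha}\|u\|_{L^1(B_1)}.
\]
Under this condition, Morrey's growth lemma \cite[Theorem~7.19]{gt} bounds the oscillation of $u$ on each such ball by $C\rho^\alpha\|u\|_{L^1(B_1)}$. Any two points of $B_{1/8}$ are the ends of a diameter of a ball contained in $B_{1/4}$. Hence $[u]_{C^\alpha(B_{1/8})}\le C\|u\|_{L^1(B_1)}$. The mean of $|u|$ over $B_{1/8}$ obeys the same bound, and \eqref{main-holder} follows.
\end{proof}

\appendix
\section{Difference quotients and the critical set}\label{app}

This appendix is qualitative. Its constants $K$ may depend on $u$, $f$, $A$, and the cutoff functions, and they do not enter the estimates above.

\begin{proof}[Proof of Lemma~\ref{calculus}]
\textbf{Step 1. The noncritical set.}
Let $x_0\in\Omega$. Choose $B_{2d}(x_0)\Subset\Omega$ on which $|\nabla u-\nabla u(x_0)|\le v(x_0)/2$. For $0<|h|<d$ and $x\in B_d(x_0)$, write $x'=x+he_k$ and $w(x)=(u(x')-u(x))/h$. Then $-\dv(Q_h\nabla w+b_h)=g_h$ weakly in $B_d(x_0)$, where
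\begin{gather*}
Q_h=\int_0^1D_z\mathcal A\bigl(x,(1-t)\nabla u(x)+t\nabla u(x')\bigr)\,dt,\\
b_h=\frac{\mathcal A(x',\nabla u(x'))-\mathcal A(x,\nabla u(x'))}{h},\qquad
g_h=\frac{f(u(x'))-f(u(x))}{h}.
\end{gather*}
The segment in the first formula stays within distance $v(x_0)/2$ of $\nabla u(x_0)$. So $Q_h$ is bounded and elliptic, uniformly in $h$. The functions $w$, $b_h$, and $g_h$ are also uniformly bounded. Testing with $w\eta^2$, for a cutoff $\eta$, bounds $\nabla w$ in $L^2(B_{d/2}(x_0))$ independently of $h$. Hence $u\in W^{2,2}_{\rm loc}(\Omega)$.

In $\Omega$ the flux $W$ is a smooth function of $(A,\nabla u)$. The chain rule gives $W\in W^{1,2}_{\rm loc}(\Omega)$ and \eqref{pointwise}. Testing \eqref{weak} with $\xi$ and with $\partial_k\xi$ gives \eqref{linearized} for $\xi\in C_c^\infty(\Omega)$. By density, \eqref{linearized} and \eqref{stab} hold for every $\xi\in W^{1,2}(\Omega)$ with compact support in $\Omega$.

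\medskip\noindent\textbf{Step 2. Proof of (a).}
For $\tau>0$ let $T_\tau(t)=\operatorname{sgn}(t)(|t|-\tau)_+$. Fix $k$ and $\eta\in C_c^\infty(B_1)$. The function $T_\tau(u_k)\eta^2$ has compact support in $\Omega$, and
\[
Z_\tau=\int_{\{|u_k|>\tau\}}v^{p-2}|\nabla u_k|^2\eta^2
\]
is finite. Use $T_\tau(u_k)\eta^2$ in the second identity of \eqref{linearized}. We have $|T_\tau(u_k)|\le v$, and $v$, $f'(u)$, $DA$ are bounded on the support of $\eta$. So \eqref{structure} gives
\[
Z_\tau\le K+K\int_{\{|u_k|>\tau\}}v^{p-1}|\nabla u_k|\,|\eta|\le K+KZ_\tau^{1/2},
\]
with $K$ independent of $\tau$. Thus $Z_\tau$ stays bounded as $\tau\downarrow0$. Since $\nabla u_k=0$ a.e.\ on $\Omega\cap\{u_k=0\}$ \cite[Lemma~7.7]{gt}, monotone convergence proves (a).

\medskip\noindent\textbf{Step 3. Proof of (b) and (c).}
Let $\xi\in C_c(B_1)\cap W^{1,2}_{\rm loc}(\Omega)$ vanish outside $\Omega$. Then $T_\tau(\xi)$ is a $W^{1,2}$ function supported in the compact set $\{|\xi|\ge\tau\}\subset\Omega$. As $\tau\downarrow0$, it converges uniformly to $\xi$, and
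\begin{equation}\label{trunc}
\nabla T_\tau(\xi)=\mathbf 1_{\{|\xi|>\tau\}}\nabla\xi\longrightarrow\mathbf 1_\Omega\nabla\xi\qquad\text{a.e.\ in }B_1.
\end{equation}

For $s\ge p/2$, the function $v^{s-1}|D^2u|=v^{s-p/2}\cdot v^{p/2-1}|D^2u|$ is locally integrable by (a). Take $\xi=\eta v^s$ or $\xi=\eta v^s\nu_j$, with $\eta\in C_c^\infty(B_1)$. Then $\nabla\xi\in L^1(\Omega)$, so the convergence in \eqref{trunc} holds in $L^1(B_1)$. This proves (b).

Finally, let $\xi$ be as in (c), so that $|\nabla\xi|\le K(v+|D^2u|)$ in $\Omega$. By Step~1, \eqref{stab} and \eqref{linearized} hold for $T_\tau(\xi)$. All integrands containing $\nabla T_\tau(\xi)$ are supported in $\operatorname{supp}\xi$ and bounded by $Kv^{p-2}(v+|D^2u|)^2$. This is integrable there by (a), and dominated convergence proves (c).
\end{proof}

\end{document}
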